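\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oO}{\overline\Omega}
\newcommand{\dv}{\operatorname{div}}
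\newcommand{\pf}[1]{\noindent{\it #1.}\ }
\newcommand{\qedd}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Mean Flow Observation and the Closure Problem for the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a generic smooth steady force and every viscosity, a stationary statistical solution of the two-dimensional Navier--Stokes equations is determined by its mean velocity on any nonempty open set. The Reynolds stress is given by an exact local formula in terms of the mean velocity, and this formula does not change when an analytic field is added to the force. In three dimensions the same holds for ensembles of uniformly bounded strong solutions.
\end{abstract}

\noindent{\bf Key Words}. Navier--Stokes equations, Reynolds equations, closure problem, statistical solution, conditional stability.

\medskip
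\noindent{\bf 2020 Mathematics Subject Classification}. 35Q30, 76D06, 76F02, 93B07.

\section{Introduction}

Throughout, $n$ is $2$ or $3$, $\Omega\subset\R^n$ is bounded, open and connected with $C^\infty$ boundary, and $\omega$ denotes an arbitrary nonempty open part of $\Omega$. Put
$$
V=\{u\in H^1_0(\Omega;\R^n):\ \dv u=0\},\qquad H=\mbox{the closure of $V$ in }L^2(\Omega;\R^n).
$$
We study the Navier--Stokes equations
\begin{equation}\label{ns}
\begin{cases}
u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=F,\quad \dv u=0 &\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu>0$ is the viscosity and the force $F$ does not depend on time.

For an integer $k\ge1$, let $\cU(\nu,F,k)$ be the set of solutions $u\in C(\R;V)\cap L^2_{loc}(\R;H^2)$ of \eqref{ns} with $\|u(t)\|_{H^1}\le k$ for all $t\in\R$. Put
$$
\cA(\nu,F,k)=\{u(0):\ u\in\cU(\nu,F,k)\}.
$$
By an {\it ensemble} for $(\nu,F)$ we mean a Borel probability measure on $H$ carried by $\cA(\nu,F,k)$ for some $k$. It is {\it stationary} if it is invariant under the flow. When $n=2$ and $k$ is large, $\cA(\nu,F,k)$ is the global attractor, which carries every invariant probability measure. In that case the stationary ensembles are exactly the stationary statistical solutions of Foias (see \cite[Chapter IV]{FMRT}).

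The mean flow and the Reynolds stress of an ensemble $\mu$ are
$$
U_\mu=\int u\,d\mu(u),\qquad \sigma_\mu=\int u\otimes u\,d\mu(u)-U_\mu\otimes U_\mu .
$$
If $\mu$ is stationary, averaging \eqref{ns} gives the equations of Reynolds \cite{Re}:
\begin{equation}\label{rans}
-\nu\Delta U_\mu+(U_\mu\cdot\nabla)U_\mu+\dv\sigma_\mu+\nabla q=F,\qquad \dv U_\mu=0 .
\end{equation}
This system is not closed. It contains the second moments, the equations for those contain the third moments, and so on. The resulting infinite system is the Friedmann--Keller chain. Much of turbulence modelling rests on the postulate that the stress is a functional of the mean flow (e.g., \cite{Lu,Sp}). We ask whether this postulate is true, in the following three forms.

\begin{itemize}
\item {\bf Closure Problem}: Is there an exact rule which gives $\sigma_\mu$ in terms of $U_\mu$, for all ensembles and for a whole class of forces?

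\item {\bf Identification Problem}: Does $U_\mu$, or even $U_\mu|_\omega$, determine the measure $\mu$, and with it every member of the chain?

\item {\bf Stability Problem}: If so, does $\mu$ depend continuously on $U_\mu|_\omega$?
\end{itemize}

\begin{remark}\label{r1}
Two restrictions cannot be avoided. First, arbitrary measures on $H$ must be excluded, because $\delta_0$ and $\frac12(\delta_w+\delta_{-w})$ have the same mean. Second, no rule can serve all smooth forces at once, as soon as there is a stationary ensemble $\mu$ which is not a Dirac mass. Indeed, by \eqref{rans}, $U_\mu$ is a steady solution for the force $F-\dv\sigma_\mu$, and the Dirac mass at $U_\mu$ has the same mean as $\mu$ but no stress.
\end{remark}

The mathematical theory of ensembles goes back to Hopf \cite{Ho}, Foias \cite{Fo}, and Vishik and Fursikov \cite{VF}; see \cite{BL,FRT} for later work on stationary solutions and on \eqref{rans}. Fursikov and Emanuilov \cite{FE} treated approximate closures of the chain at large Reynolds numbers, which converge as the number of retained moments tends to infinity. For individual solutions, finitely many nodal values are determining \cite{FT84}. For analytic forces on the two-dimensional torus they parametrize the attractor \cite{FR}, so that their full joint law determines an ensemble. These results say nothing about the first moment alone. We know of no earlier proof that it determines even the second moment at large Reynolds numbers, where there may be many ensembles.

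We answer the three questions positively for a generic force, at all viscosities simultaneously. The reason is the quadratic term itself. A generic force contains weak plane waves of very high frequency, and the response of the fluid to such a wave is modulated by the large scales. This response can be read off {\it linearly} from the velocity, while its expansion in inverse powers of the frequency consists of {\it nonlinear} expressions in the velocity. We show that all polynomials are reached by repeating this operation.

Several ingredients have precedents. The modulation of a forced small-scale flow by a large-scale one underlies the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. Lemma \ref{dem} below is a form of Bony's paralinearization \cite{Bo}. That a sufficiently irregular driving signal makes the coefficients of an expansion identifiable is familiar from rough paths \cite{HP}. The statement of Theorem \ref{t3} is analogous to the Hohenberg--Kohn theorem \cite{HK}, although no variational principle is involved here.

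Section \ref{s2} contains the approximation theorem and the closure formula, and Section \ref{s3} their proofs. In Section \ref{s4} we deduce identification and stability.

\section{Linear approximation of observables and a closure formula}\label{s2}

We shall use the time analyticity theorem of Foias and Temam in the following form.

\begin{lemma}\label{ft} {\rm (\cite{FT79}; see also \cite[Chapter 12]{CF})}
For every $k\ge1$ there are $\delta,C>0$, depending only on $\Omega$ and $k$, with the following property. If $\nu\in[1/k,k]$ and $\|F\|_{L^2}\le k$, then each $u\in\cU(\nu,F,k)$ extends holomorphically to the strip $|\operatorname{Im}t|<\delta$, with values in the complexification of $H^2\cap V$, and $\|u(t)\|_{H^2}\le C$ in this strip.
\end{lemma}

Let $\cF=C^\infty(\oO;\R^n)$ with its Fr\'echet topology, and put
$$
\cE_k=\{a\in\cF:\ |\partial^\alpha a|\le k^{|\alpha|+1}\alpha!\ \mbox{ in $\Omega$ for all }\alpha\},\qquad \cE=\bigcup_{k\ge1}\cE_k .
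$$
Each $\cE_k$ is compact in $\cF$, and $\cE$ contains every field which is real analytic near $\oO$. For $f\in\cF$ put
$$
\cA_k(\nu,f)=\bigcup_{a\in\cE_k}\cA(\nu,f+a,k).
$$

We fix two countable families. Take $\chi_0\ge0$ smooth, supported in the unit ball and of integral one. Let $\cT$ consist of the functions $r^{-n}\chi_0((\cdot-y)/r)$, with $y$ and $r>0$ rational, whose supports lie in $\Omega$. Let $\cO$ be a countable dense subset of the set of orthonormal pairs $(e,g)$ in $\R^n$.

\begin{theorem}\label{t1}
There is a dense $G_\delta$ set $\cG\subset\cF$ with the following property. Let $f\in\cG$, $\nu>0$, $k\ge1$, and let $\omega\subset\Omega$ be open and nonempty. For every continuous $\Phi:H\to\R$ and every $\varepsilon>0$, there are $c\in\R$ and $\theta\in C_0^\infty(\omega;\R^n)$ such that
\begin{equation}\label{app}
\Big|\Phi(u)-c-\int_\omega\theta\cdot u\,dx\Big|<\varepsilon\qquad\mbox{for all }u\in\cA_k(\nu,f).
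\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
The set $\cG$ can be chosen so that the following also holds. For $f\in\cG$ and $(e,g)\in\cO$, there are positive numbers $\lambda_l\to\infty$ and $\Lambda_l$, depending only on $f,e,g$, such that
\begin{equation}\label{clo}
\begin{split}
\int_\Omega\chi\,e\cdot\sigma_\mu e\,dx
={}&\int_\Omega\chi\Big[2\nu(e\cdot\nabla)(e\cdot U_\mu)-\nu(g\cdot\nabla)(g\cdot U_\mu)-(e\cdot U_\mu)^2\Big]dx\\
&+\lim_{l\to\infty}\nu^2\lambda_l^2\int_\Omega\chi\Big[1-\nu\Lambda_l\cos(\lambda_le\cdot x)\,g\cdot U_\mu\Big]dx
\end{split}
\end{equation}
for all $\chi\in\cT$, $\nu>0$, $a\in\cE$ and all ensembles $\mu$ for $(\nu,f+a)$.
\end{theorem}

\begin{remark}
Since $\sigma_\mu$ is continuous and symmetric, \eqref{clo} determines it in any open set from $U_\mu$ in the same set. The rule involves neither $\mu$ nor $a$. Thus \eqref{rans} becomes a closed equation, satisfied by all stationary mean flows for all forces in the dense class $f+\cE$. By Remark \ref{r1}, one cannot in general replace $\cE$ by $\cF$. Stationarity is not assumed in Theorem \ref{t2}, so the rule also applies to an ensemble transported by the flow.
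\end{remark}

\begin{remark}
Theorem \ref{t1} is false for the Stokes system, whose bounded solution is an affine function of $a$.
\end{remark}

\begin{remark}
The scope of the results is limited in three ways. We assert nothing for a prescribed force, such as a purely analytic one, although the added field $f$ may be arbitrarily small. The formula \eqref{clo} uses the mean flow at arbitrarily fine scales, so it is not a practical model. When $n=3$, we do not treat statistical solutions carried by singular or by unbounded families of weak solutions.
\end{remark}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

The dot product of complex vectors is bilinear, and $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis.

\subsection{The formal response to a plane wave}

Let $\cP$ be the algebra of polynomials with complex coefficients in the indeterminates $\partial_t^l\partial^\alpha u_j$, where $\partial^\alpha$ is a space derivative. The operators $\partial_t$ and $\partial_j$ act on $\cP$ by the chain rule. Let $\cP_0$ be the subalgebra generated by the $\partial^\alpha u_j$, and let $\cI$ be the ideal generated by all $\partial_t^l\partial^\alpha\dv u$.

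Fix $\nu>0$ and an orthonormal pair $(e,g)$. With a parameter $\lambda$, put
$$
\xi=\lambda e,\qquad\nabla_\xi=\nabla+i\xi,\qquad\Delta_\xi=\nabla_\xi\cdot\nabla_\xi .
$$
The pressure in \eqref{ns} satisfies
\begin{equation}\label{pr}
\Delta p+\sum_{j,l}\partial_ju_l\,\partial_lu_j=\dv F .
\end{equation}
Linearizing \eqref{ns} and \eqref{pr} and conjugating by $\exp(i\xi\cdot x)$ leads to the following system for $Z=(z,\pi)$:
\begin{equation}\label{lin}
\begin{cases}
z_t-\nu\Delta_\xi z+(u\cdot\nabla_\xi)z+(z\cdot\nabla)u+\nabla_\xi\pi=\nu\lambda^2g,\\[1mm]
\Delta_\xi\pi+2\sum_{j,l}\partial_ju_l\,(\partial_l+i\xi_l)z_j=0 .
\end{cases}
\end{equation}
It is equivalent to
\begin{equation}\label{fix}
Z=(g,0)+TZ,\qquad T=\lambda^{-1}T_1+\lambda^{-2}T_2,
\end{equation}
where
\begin{align*}
T_1Z&=i\Big(2(e\cdot\nabla)z-\nu^{-1}(e\cdot u)z-\nu^{-1}\pi e,\ \ 2(e\cdot\nabla)\pi+2(z\cdot\nabla)(e\cdot u)\Big),\\
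T_2Z&=\Big(\Delta z-\nu^{-1}\big[z_t+(u\cdot\nabla)z+(z\cdot\nabla)u+\nabla\pi\big],\ \ \Delta\pi+2\sum_{j,l}\partial_ju_l\,\partial_lz_j\Big).
\end{align*}
Note that $T_1$ is linear in $e$ and $T_2$ does not contain $e$. Equation \eqref{fix} has the formal solution $Z=\sum_{j\ge0}\lambda^{-j}Z^{(j)}$, where
\begin{equation}\label{rec}
Z^{(-1)}=0,\qquad Z^{(0)}=(g,0),\qquad Z^{(j+1)}=T_1Z^{(j)}+T_2Z^{(j-1)} .
\end{equation}
The components of $Z^{(j)}$ belong to $\cP$ and involve space derivatives of order at most $j$. One finds $\pi^{(1)}=2i(g\cdot\nabla)(e\cdot u)$ and
\begin{equation}\label{z12}
\begin{split}
z^{(1)}&=-\frac i\nu(e\cdot u)g,\\
z^{(2)}&=\Big[\frac2\nu(e\cdot\nabla)(e\cdot u)-\frac{(e\cdot u)^2}{\nu^2}\Big]g+\frac2\nu\big[(g\cdot\nabla)(e\cdot u)\big]e-\frac1\nu(g\cdot\nabla)u .
\end{split}
\end{equation}

For $P\in\cP_0$, define the formal series
\begin{equation}\label{D}
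DP=\sum_{\alpha,l}\frac{\partial P}{\partial(\partial^\alpha u_l)}\,\nabla_\xi^\alpha z_l=\sum_j\lambda^jP_j .
\end{equation}
It contains only finitely many positive powers of $\lambda$. Each coefficient $P_j\in\cP$ depends polynomially on $(e,g,\nu^{-1})$. Moreover,
\begin{equation}\label{leib}
D(PQ)=P\,DQ+Q\,DP,\qquad D(\partial_lP)=(\partial_l+i\xi_l)DP .
\end{equation}

\begin{definition}
A linear subspace $\cM\subset\cP$ is stable if it contains $\cI$ and if, for every $P\in\cM\cap\cP_0$ and every orthonormal pair $(e,g)$, all coefficients of $DP$ belong to $\cM$.
\end{definition}

It suffices to check this condition for a dense set of pairs, since $P_j$ varies continuously in a finite-dimensional space. The algebraic core of the paper is the following statement.

\begin{proposition}\label{alg}
Let $\cC$ be a stable subspace which contains $1,u_1,\dots,u_n$ and is invariant under $\partial_1,\dots,\partial_n$. Then $\cP_0\subset\cC$.
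\end{proposition}

Its proof uses the complex null vector $E=\frac12(\mathbf e_1-i\mathbf e_2)$, which satisfies $E\cdot E=0$ and $E\cdot\overline E=\frac12$. Put
$$
X=E\cdot\nabla,\qquad\overline X=\overline E\cdot\nabla,\qquad v=E\cdot u,\qquad\overline v=\overline E\cdot u .
$$
We need two lemmas.

\begin{lemma}\label{l1}
A stable subspace $\cM$ which contains $v$ contains every $\partial^\alpha u_j$.
\end{lemma}

\pf{Proof} Given a unit vector $e$, choose a unit vector $g\perp e$ in the span of $\mathbf e_1,\mathbf e_2$. Then $E\cdot g\ne0$, and the coefficient of $\lambda^{-1}$ in $Dv$ is a nonzero multiple of $e\cdot u$. Hence $u_1,\dots,u_n\in\cM$.

Suppose that $\partial^\alpha u_j\in\cM$ for all $j$ and all $|\alpha|\le m$. For these $\alpha$ and any pair $(e,g)$, the coefficients of $\nabla_\xi^\alpha z_j$ lie in $\cM$. Expanding $\partial^\alpha=(\nabla_\xi-i\xi)^\alpha$, we see that the coefficients of $\partial^\alpha z_j$ lie in $\cM$ too. By \eqref{z12},
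$$
\nu\,\partial^\alpha(e\cdot z^{(2)})=\partial^\alpha(g\cdot\nabla)(e\cdot u)\in\cM .
$$
For $j\ne l$, the pair $(\mathbf e_j,\mathbf e_l)$ gives $\partial^\alpha\partial_lu_j\in\cM$. The pair $2^{-1/2}(\mathbf e_j+\mathbf e_l,\mathbf e_j-\mathbf e_l)$ then gives $\partial^\alpha(\partial_ju_j-\partial_lu_l)\in\cM$. Since $\partial^\alpha\dv u\in\cM$, we obtain all derivatives of order $m+1$. \qedd

\begin{lemma}\label{l2}
If $\cC$ is stable and $Q\in\cP_0$, then
$$
\cM_Q=\{P\in\cP:\ Q\,X^mP\in\cC\ \mbox{ for all }m\ge0\}
$$
is stable.
\end{lemma}

\pf{Proof} Clearly $\cI\subset\cM_Q$. Let $P\in\cM_Q\cap\cP_0$. By density we may assume that $\kappa=iE\cdot e\ne0$. By \eqref{leib},
$$
D(Q\,X^mP)=(DQ)\,X^mP+Q\,(X+\kappa\lambda)^mDP .
$$
Choose $d$ so that $DQ$ contains no power of $\lambda$ above $\lambda^d$. Then, for $s>d$ and $m\ge0$, the coefficient of $\lambda^s$ in $Q(X+\kappa\lambda)^mDP$ lies in $\cC$. Expanding $X^r=((X+\kappa\lambda)-\kappa\lambda)^r$, we get the same for $QX^r(X+\kappa\lambda)^mDP$ whenever $s>d+r$.

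Given $j$ and $r$, take $m$ large and $s=m+j$. This yields
$$
\sum_{l=0}^m\binom ml\kappa^{m-l}\,Q\,X^{r+l}P_{j+l}\in\cC .
$$
If $P_{j+l}\in\cM_Q$ for all $l\ge1$, it follows that $QX^rP_j\in\cC$ for every $r$, that is, $P_j\in\cM_Q$. Since $P_j=0$ for large $j$, descending induction finishes the proof. \qedd

\pf{Proof of Proposition \ref{alg}} For $\tau\in\C$ with $|\tau|=1$, the vectors
\begin{equation}\label{tau}
e=\tau E+\tau^{-1}\overline E,\qquad g=i\tau E-i\tau^{-1}\overline E
\end{equation}
are real and orthonormal. With this choice each $P_j$ is a Laurent polynomial in $\tau$. Hence, if $P\in\cC\cap\cP_0$, the coefficient of every monomial $\lambda^j\tau^l$ in $DP$ belongs to $\cC$.

\medskip
{\it Step 1.} We show that $\overline v^{\,m}\in\cC$ for all $m$. This holds for $m=0,1$. By \eqref{z12} and \eqref{tau}, the coefficient of $\tau^{-1}$ in $\overline E\cdot z^{(2)}$ is
$$
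\frac i\nu\overline X\,\overline v-\frac i{2\nu^2}\overline v^{\,2}.
$$
If $\overline v^{\,m}\in\cC$ and $m\ge1$, the coefficient of $\lambda^{-2}\tau^{-1}$ in $D(\overline v^{\,m})$ therefore gives
$$
\frac i\nu\overline X(\overline v^{\,m})-\frac{im}{2\nu^2}\overline v^{\,m+1}\in\cC .
$$
The first term belongs to $\cC$, so $\overline v^{\,m+1}\in\cC$.

\medskip
{\it Step 2.} We show that $\cC$ contains the algebra $\cH=\C[v,Xv,X^2v,\dots]$. By \eqref{rec}, $Z^{(j)}$ contains no power of $\tau$ above $\tau^{j+1}$. The coefficient of $\tau^{j+1}$ is obtained by applying $j$ times to $(iE,0)$ the operator $T_1$ with $e$ replaced by $E$. It therefore equals $i^{j+1}(b_jE,c_j)$, where $b_0=1$, $c_0=0$ and
$$
b_{j+1}=2Xb_j-\nu^{-1}(vb_j+c_j),\qquad c_{j+1}=2Xc_j+2b_jXv .
$$
Give $X^mv$ the weight $m+1$. Then $b_j,c_j\in\cH$ are homogeneous of weights $j$ and $j+1$. By induction, for $j\ge1$ the linear part of $c_j$ is $2^jX^jv$, and
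$$
b_j=-\nu^{-1}j\,2^{j-1}X^{j-1}v+\mbox{a polynomial in }v,\dots,X^{j-2}v .
$$
Consequently $b_1,b_2,\dots$ generate the algebra $\cH$.

Let $\delta_jP$ be the coefficient of $\lambda^{-j}\tau^{j+1}$ in $DP$. By \eqref{leib}, $\delta_j$ is a derivation, and $\delta_j\overline v=\frac12i^{j+1}b_j$. We claim that $\delta_j$ vanishes on $\cH$. To see this, assign to $\lambda^r\tau^s$ the degree $r+s$. All terms of $z$ have degree at most one, and those of degree one are multiples of $E$. As $E\cdot E=0$, all terms of
$$
D(X^mv)=\Big(X+\frac i2\lambda\tau^{-1}\Big)^m(E\cdot z)
$$
have degree at most zero. This proves the claim. Thus
$$
\delta_{j_1}\cdots\delta_{j_m}(\overline v^{\,m})
$$
is a nonzero multiple of $b_{j_1}\cdots b_{j_m}$, and all intermediate polynomials lie in $\cP_0$. By Step 1 and stability, these products belong to $\cC$. Hence $\cH\subset\cC$.

\medskip
{\it Step 3.} We prove by induction on $r$ that $L_1\cdots L_rS\in\cC$ whenever $S\in\cH$ and each $L_i$ is one of the $\partial^\alpha u_j$. Step 2 is the case $r=0$. Assume the statement for $r$, and put $Q=L_1\cdots L_rS$. Since $S\,X^mv\in\cH$ for all $m$, we have $v\in\cM_Q$. By Lemmas \ref{l2} and \ref{l1}, $L_{r+1}\in\cM_Q$. In particular $QL_{r+1}\in\cC$, which is the statement for $r+1$. Taking $S=1$ proves the proposition. \qedd

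\subsection{Justification of the expansion}

For $f\in\cF$ put
$$
\cY_k(f)=\{(\nu,a,u):\ \nu\in[1/k,k],\ a\in\cE_k,\ u\in\cU(\nu,f+a,k)\}.
$$
The pressure is normalized to have mean zero. We collect three standard consequences of Lemma \ref{ft}. The argument for the third is due to Masuda \cite{Ma}.

\begin{lemma}\label{reg}
{\rm (i)} Let $M\ge2$, $l\ge0$, $\nu\in[1/k,k]$ and $u\in\cU(\nu,F,k)$. Then
$$
\sup_{t\in\R}\big(\|\partial_t^lu(t)\|_{H^M}+\|\partial_t^lp(t)\|_{H^{M-1}}\big)\le C,
$$
where $C$ depends only on $\Omega,k,l,M$ and an upper bound for $\|F\|_{H^{M-2}}$.

{\rm (ii)} If $f_j\to f$ in $\cF$ and $(\nu_j,a_j,u_j)\in\cY_k(f_j)$, then a subsequence converges in $\R\times\cF\times C^\infty(\R\times\oO)$ to an element of $\cY_k(f)$.

{\rm (iii)} If $F\in\cF$ is real analytic in $\Omega$ and $u\in\cU(\nu,F,k)$, then $u(0)$ is real analytic in $\Omega$.
\end{lemma}

\pf{Proof} Suppose that $u$ is bounded and holomorphic in a strip with values in $H^m$, where $2\le m<M$. By Cauchy's estimates and the algebra property of $H^m$, the function $F-u_t-\dv(u\otimes u)$ is bounded and holomorphic with values in $H^{m-1}$ in any smaller strip. Regularity for the stationary Stokes problem gives the same for $u$ with values in $H^{m+1}$. Starting from Lemma \ref{ft}, we reach $m=M$. Cauchy's estimates and \eqref{ns} then give (i). Assertion (ii) follows by the Arzel\`a--Ascoli theorem.

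For (iii), the function $u(t+is,x)$ is smooth in $(t,s,x)$ and harmonic in $(t,s)$. Put $\zeta_{jl}=\partial_ju_l-\partial_lu_j$ and $\Delta'=\partial_t^2+\partial_s^2+\Delta$. Then
\begin{align*}
\Delta'u_l&=\sum_j\partial_j\zeta_{jl},\\
\nu\Delta'\zeta_{jl}&=\partial_t\zeta_{jl}+u\cdot\nabla\zeta_{jl}+\partial_ju\cdot\nabla u_l-\partial_lu\cdot\nabla u_j-\partial_jF_l+\partial_lF_j .
\end{align*}
The real and imaginary parts of $(u,\zeta)$ thus solve a system $\Delta'W=G(x,W,\nabla_{t,s,x}W)$ with $G$ analytic. Smooth solutions of such a system are analytic \cite{Mo}. \qedd

In the next statement $P(u)$ and $P_j(u)$ are evaluated at $t=0$, and $P_j$ is defined by \eqref{D} with the viscosity of the solution in question.

\begin{proposition}\label{exp}
Fix $f\in\cF$, $k\ge1$, an orthonormal pair $(e,g)$, $P\in\cP_0$, $\chi\in C_0^\infty(\Omega)$ and an integer $N\ge0$. For every sufficiently large integer $M$, the forces
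$$
f_\lambda=f+2\lambda^{2-M}g\cos(\lambda e\cdot x)
$$
have the following property. As $\lambda\to\infty$, uniformly for $(\nu,a,u)\in\cY_k(f_\lambda)$,
\begin{equation}\label{asy}
\nu\lambda^M\int_\Omega\chi\exp(-i\lambda e\cdot x)P(u)\,dx=\sum_{j\ge-N}\lambda^j\int_\Omega\chi P_j(u)\,dx+O(\lambda^{-N-1}).
\end{equation}
\end{proposition}

We first set up a calculus for the part of a function at frequencies near $\xi=\lambda e$. Let $\Gamma=\operatorname{supp}\chi$, and take $\rho\in C_0^\infty(\Omega)$ equal to one near $\Gamma$. Let $\beta$ be an even smooth function on $\R^n$, supported in $\{|\eta|\le\frac12\}$ and equal to one on $\{|\eta|\le\frac14\}$. Denote by $B_\lambda$ the Fourier multiplier on $\R^n$ with symbol $\beta(\eta/\lambda)$, and put
$$
\widetilde w=B_\lambda\big(\exp(-i\xi\cdot x)\rho w\big).
$$
This operation commutes with $\partial_t$.

We consider families of smooth functions of $(t,x)$, and all bounds are uniform over the family. We call $w$ {\it $K$-bounded} if $\partial_t^lw(0)$ is bounded in $H^K(\Omega)$ for each $l\ge0$. For $K\ge2$ these families form an algebra. We write $r=O_m(\delta)$ if, for each $l\ge0$,
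$$
\Big|\int\theta\,\partial_t^lr(0)\,dx\Big|\le C_l\,\delta\,\|\theta\|_{C^m}\qquad\mbox{for all smooth $\theta$ supported in }\Gamma .
$$
This relation is preserved by $\partial_t$, and a space derivative increases $m$ by one. It is also preserved by multiplication by a $K$-bounded function if $K\ge m+2$. The symbol $\lambda^{-\infty}$ stands for every negative power of $\lambda$.

\begin{lemma}\label{dem}
Let $w,w'$ be $K$-bounded, $2\le m\le K$ and $|\alpha|\le K$. Then
\begin{align}
\widetilde w&=O_0(\lambda^{-K}),\label{d1}\\
\widetilde{\partial^\alpha w}&=\nabla_\xi^\alpha\widetilde w+O_0(\lambda^{-\infty}),\label{d2}\\
\widetilde{ww'}&=w\widetilde{w'}+w'\widetilde w+O_m(\lambda^{-K-m}),\label{d3}\\
\int\chi\,\widetilde w(0)\,dx&=\int\chi\exp(-i\xi\cdot x)w(0)\,dx+O(\lambda^{-\infty}).\label{d4}
\end{align}
\end{lemma}

\pf{Proof} By the Leibniz rule it suffices to argue at $t=0$, without time derivatives. Only frequencies $|\eta|\ge\lambda/2$ of $\rho w$ contribute to $\widetilde w$, which gives \eqref{d1}. Since $\|B_\lambda\chi-\chi\|_{L^2}=O(\lambda^{-\infty})$, we have \eqref{d4}.

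The kernel of $B_\lambda$ is a rescaled Schwartz function. Hence, if $h$ is bounded in $L^2$ and vanishes in a fixed neighbourhood of $\Gamma$, then $B_\lambda h=O(\lambda^{-\infty})$ uniformly on $\Gamma$. Applied to $h=\exp(-i\xi\cdot x)[\rho,\partial^\alpha]w$, this gives \eqref{d2}.

Put $W=\rho w$ and $W'=\rho w'$. By the same observation, we may replace $\rho ww'$ by $WW'$ in the definition of $\widetilde{ww'}$. The error in \eqref{d3}, tested against $\theta$, is then a constant multiple of
$$
\iint\Big[\beta\Big(\frac{\eta''}\lambda\Big)-\beta\Big(\frac{\eta-\xi}\lambda\Big)-\beta\Big(\frac{\eta'-\xi}\lambda\Big)\Big]\widehat W(\eta)\widehat{W'}(\eta')\widehat\theta(\eta'')\,d\eta\,d\eta',
\qquad\eta''=\xi-\eta-\eta' .
$$
If $|\eta|,|\eta'|\le\lambda/8$, the three values of $\beta$ are zero. If $|\eta|,|\eta''|\le\lambda/8$, they are $1,0,1$, and if $|\eta'|,|\eta''|\le\lambda/8$, they are $1,1,0$. So the bracket vanishes unless at least two of the three frequencies exceed $\lambda/8$. We estimate those two factors in $L^2(|\cdot|>\lambda/8)$ and the third in $L^1$, using $\|\widehat h\|_{L^1}\le C\|h\|_{H^2}$. The result is at most $C(\lambda^{-2K}+\lambda^{-K-m})\|\theta\|_{C^m}$, which proves \eqref{d3}. \qedd

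\pf{Proof of Proposition \ref{exp}} Let $d\ge0$ bound the order of the derivatives in $P$. Put
$$
m=N+2d+4,\qquad M\ge3m+2d+5,\qquad K=M-d-3 .
$$
Then $K\ge3m+d+2$, which justifies all multiplications below. The forces $F=f_\lambda+a$ are bounded in $H^{M-2}$. By Lemma \ref{reg}(i), the functions $\partial^\alpha u$ with $|\alpha|\le d+3$ and $\partial^\alpha p$ with $|\alpha|\le2$ are $K$-bounded.

The fields $f+a$ are bounded in every Sobolev space, $\widehat\rho$ decreases rapidly, and $e\cdot g=0$. Therefore
$$
\widetilde F=\lambda^{2-M}g+O_0(\lambda^{-\infty}),\qquad\widetilde{\dv F}=O_0(\lambda^{-\infty}).
$$
Apply the operation $w\mapsto\widetilde w$ to \eqref{ns} and \eqref{pr}, and use \eqref{d2} and \eqref{d3}. We find that $Y=\nu\lambda^M(\widetilde u,\widetilde p)$ solves \eqref{lin} up to $O_m(\lambda^{M-K-m})$. Together with \eqref{d1}, this gives
$$
Y=(g,0)+TY+O_m(\lambda^{d+3-m}),\qquad Y=O_0(\lambda^{d+3}).
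$$

Let $Z^*=(z^*,\pi^*)=\sum_{j<m}\lambda^{-j}Z^{(j)}(u)$. By \eqref{rec}, $Z^*=(g,0)+TZ^*+O_0(\lambda^{-m})$. Hence $R=Y-Z^*$ satisfies
$$
R=TR+r,\qquad r=O_m(\lambda^{d+3-m}),\qquad R=O_0(\lambda^{d+3}).
$$
The operator $T$ takes $O_l(\delta)$ to $O_{l+2}(\delta/\lambda)$ when $l+4\le K$. It follows that
\begin{equation}\label{rem}
R=T^mR+\sum_{j<m}T^jr=O_{3m}(\lambda^{d+3-m}).
\end{equation}

Next, $\widetilde1=O_0(\lambda^{-\infty})$. By induction on the degree of a monomial, \eqref{d2} and \eqref{d3} give
$$
\widetilde{P(u)}=\sum_{\alpha,l}\frac{\partial P}{\partial(\partial^\alpha u_l)}\nabla_\xi^\alpha\widetilde u_l+O_m(\lambda^{-K-m}).
$$
We multiply by $\nu\lambda^M$ and use \eqref{rem}:
$$
\nu\lambda^M\widetilde{P(u)}=\sum_{\alpha,l}\frac{\partial P}{\partial(\partial^\alpha u_l)}\nabla_\xi^\alpha z^*_l+O_{3m+d}(\lambda^{2d+3-m}).
$$
Here $2d+3-m=-N-1$. The sum is a Laurent polynomial in $\lambda$ with uniformly bounded coefficients. It agrees with $DP$ in all powers above $\lambda^{d-m}$, in particular in all powers $\lambda^j$ with $j\ge-N$. Testing against $\chi$ and using \eqref{d4}, we obtain \eqref{asy}. \qedd

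\subsection{Completion of the proofs}

\pf{Proof of Theorem \ref{t1}} There are four steps. The first two construct $\cG$.

\medskip
{\it Step 1.} Enumerate the monomials of $\cP_0$ and the elements of $\cT$. For $(e,g)\in\cO$ and $l\ge1$, let $\cG_l(e,g)$ be the set of $f\in\cF$ for which there are $\lambda\ge l$ and $\Lambda>0$ such that
\begin{equation}\label{gen}
\Big|\nu\Lambda\int_\Omega\chi\exp(-i\lambda e\cdot x)P(u)\,dx-\sum_{j\ge-N}\lambda^j\int_\Omega\chi P_j(u)\,dx\Big|<\lambda^{-N-1/2}
\end{equation}
for all $(\nu,a,u)\in\cY_l(f)$, all $0\le N\le l$, the first $l$ monomials $P$ and the first $l$ functions $\chi$.

For fixed $\lambda$ and $\Lambda$, these are finitely many strict inequalities between continuous functions of $(\nu,u)$. By Lemma \ref{reg}(ii), they persist under small changes of $f$. Thus $\cG_l(e,g)$ is open.

It is also dense. Given $f\in\cF$ and $s\ge0$, choose $M>s+2$ so large that Proposition \ref{exp}, with $k=l$, applies to these finitely many triples $(P,\chi,N)$. Then $f_\lambda\to f$ in $C^s(\oO)$, and $f_\lambda\in\cG_l(e,g)$ for large $\lambda$, with $\Lambda=\lambda^M$.

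\medskip
{\it Step 2.} For a rational point $y\in\Omega$ and $l\ge1$, let $\cS_l(y)$ be the set of $f\in\cF$ with the following property: if $(\nu,a,u)$ and $(\nu',a',u')$ belong to $\cY_l(f)$, and $u(0)$, $u'(0)$ have the same Taylor series at $y$, then $\|u(0)-u'(0)\|_{L^2}<1/l$.

The complement of $\cS_l(y)$ is closed by Lemma \ref{reg}(ii). By Lemma \ref{reg}(iii) and the connectedness of $\Omega$, $\cS_l(y)$ contains all polynomial fields, so it is dense. By Baire's theorem,
$$
\cG=\bigcap_{l,\,(e,g)}\cG_l(e,g)\ \cap\ \bigcap_{l,\,y}\cS_l(y)
$$
is a dense $G_\delta$ subset of $\cF$.

\medskip
{\it Step 3.} Fix $f\in\cG$, $\nu$, $k$ and $\omega$. Increasing $k$, we may assume that $\nu\in[1/k,k]$ and that $\mathcal K=\bigcup_{a\in\cE_k}\cU(\nu,f+a,k)$ is nonempty, since otherwise there is nothing to prove. By Lemma \ref{reg}(ii), $\mathcal K$ is compact in $C^\infty(\R\times\oO)$. Let $\cL$ be the closure in $C(\mathcal K;\C)$ of the space of functions
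$$
u\mapsto c+\int_\omega\theta\cdot u(0)\,dx,\qquad c\in\C,\quad\theta\in C_0^\infty(\omega;\C^n).
$$
Define
$$
\cC=\{P\in\cP:\ \mbox{the function $u\mapsto P(u)(0,x)$ belongs to $\cL$ for every }x\in\omega\}.
$$
For each $P$, this function depends smoothly on $x$ as an element of $C(\mathcal K;\C)$. Since $\cL$ is a closed subspace, we have three consequences:
\begin{itemize}
\item $\cC$ is invariant under space derivatives;
\item if $P\in\cC$, then $\int\theta P(u)\,dx\in\cL$ for all $\theta\in C_0^\infty(\omega;\C)$;
\item if $\int\chi P(u)\,dx\in\cL$ for all $\chi\in\cT$ supported in $\omega$, then $P\in\cC$.
\end{itemize}
In particular, $\cC$ contains $1,u_1,\dots,u_n$. It contains $\cI$ because $\dv u=0$.

We claim that $\cC$ is stable. Let $P\in\cC\cap\cP_0$, $(e,g)\in\cO$, $N\ge0$, and let $\chi\in\cT$ be supported in $\omega$. Let $\lambda_l,\Lambda_l$ be the numbers given by $f\in\cG_l(e,g)$. The first term in \eqref{gen} belongs to $\cL$. For large $l$ we have $\cY_k(f)\subset\cY_l(f)$, and \eqref{gen} applies to every monomial of $P$. Thus, in the quotient space $C(\mathcal K;\C)/\cL$,
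$$
\sum_{j\ge-N}\lambda_l^j\int_\Omega\chi P_j(u)\,dx=O(\lambda_l^{-N-1/2})\qquad\mbox{as }l\to\infty .
$$
The sum is finite and $\lambda_l\to\infty$, so each of its coefficients is zero in the quotient. As $N$ and $\chi$ are arbitrary, every $P_j$ belongs to $\cC$. Since $\cO$ is dense, the claim follows. Proposition \ref{alg} now gives $\cP_0\subset\cC$.

\medskip
{\it Step 4.} The set $\cA_k(\nu,f)=\{u(0):u\in\mathcal K\}$ is compact in $C^\infty(\oO)$, so the topologies of $H$ and $C^\infty(\oO)$ agree on it. Take a rational point $y\in\omega$. Since $f\in\cS_l(y)$ for all $l$, the continuous functions $u\mapsto\partial^\alpha u_j(y)$ separate the points of $\cA_k(\nu,f)$. By the Stone--Weierstrass theorem, $\Phi$ is a uniform limit on this set of polynomials in these functions. By Step 3, such polynomials belong to $\cL$. Hence $u\mapsto\Phi(u(0))$ belongs to $\cL$, and taking real parts gives \eqref{app}. \qedd

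\pf{Proof of Theorem \ref{t2}} Let $\lambda_l,\Lambda_l$ be given by $f\in\cG_l(e,g)$. We use \eqref{gen} for the monomials of $P=g\cdot u$, with $N=2$, and take real parts. By \eqref{z12}, for each fixed $k$ and $\chi\in\cT$, uniformly on $\cY_k(f)$,
\begin{equation}\label{two}
\begin{split}
&\nu\Lambda_l\int_\Omega\chi\cos(\lambda_le\cdot x)\,g\cdot u\,dx\\
&\quad=1+\frac1{\nu^2\lambda_l^2}\int_\Omega\chi\Big[2\nu(e\cdot\nabla)(e\cdot u)-\nu(g\cdot\nabla)(g\cdot u)-(e\cdot u)^2\Big]dx+O(\lambda_l^{-5/2}).
\end{split}
\end{equation}
Given $\nu$, $a$ and $\mu$, choose $k$ so that $\nu\in[1/k,k]$, $a\in\cE_k$ and $\mu$ is carried by $\cA(\nu,f+a,k)$. Integrate \eqref{two} with respect to $\mu$. Since $\int(e\cdot u)^2d\mu=e\cdot\sigma_\mu e+(e\cdot U_\mu)^2$ and $\int\chi\,dx=1$, we obtain \eqref{clo}. \qedd

\section{Identification and conditional stability}\label{s4}

We now observe an ensemble only through its mean flow on $\omega$. For compactly supported probability measures on $H$, let
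$$
W_1(\mu_1,\mu_2)=\sup\Big\{\int\Phi\,d\mu_1-\int\Phi\,d\mu_2:\ \Phi:H\to\R\mbox{ is $1$-Lipschitz},\ \Phi(0)=0\Big\}
$$
be the Kantorovich distance.

\begin{theorem}\label{t3}
Let $f\in\cG$, and let $\omega\subset\Omega$ be open and nonempty.

{\rm (i)} For all $\nu>0$, $k\ge1$ and $\varepsilon>0$, there is $C>0$ such that
\begin{equation}\label{st}
W_1(\mu_1,\mu_2)\le\varepsilon+C\|U_{\mu_1}-U_{\mu_2}\|_{L^2(\omega)}
\end{equation}
for all probability measures $\mu_1,\mu_2$ carried by $\cA_k(\nu,f)$.

{\rm (ii)} For $j=1,2$, let $\nu_j>0$, $a_j\in\cE$, and let $\mu_j$ be an ensemble for $(\nu_j,f+a_j)$. If $U_{\mu_1}=U_{\mu_2}$ in $\omega$, then $\nu_1=\nu_2$ and $\mu_1=\mu_2$. If in addition both ensembles are stationary, then $a_1-a_2$ is a gradient.
\end{theorem}

\begin{remark}
For $n=2$ and $a_1=a_2=0$, part (ii) says that two distinct stationary statistical solutions have mean flows which differ on every open set. No condition on the size of the force or of the viscosity is needed.
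\end{remark}

\begin{remark}
Estimate \eqref{st} says that $\mu$ is a uniformly continuous function of $U_\mu|_\omega$ under the a priori bound $k$. We obtain no rate for the growth of $C$ as $\varepsilon\to0$.
\end{remark}

\pf{Proof of Theorem \ref{t3}} (i) The restrictions to $\cA_k(\nu,f)$ of the functions $\Phi$ in the definition of $W_1$ form a precompact set for the uniform norm. Take a finite $\varepsilon/4$-net in this set, and apply Theorem \ref{t1} to its members with $\varepsilon/4$. We get finitely many pairs $(c_j,\theta_j)$ such that each $\Phi$ is within $\varepsilon/2$ of one of the functions $c_j+\int_\omega\theta_j\cdot u\,dx$. Integrating against $\mu_1-\mu_2$ gives \eqref{st} with any $C\ge\max_j\|\theta_j\|_{L^2}$.

(ii) Take $(e,g)\in\cO$ and $\chi\in\cT$ supported in $\omega$. By \eqref{two},
$$
\frac1{\nu_j}=\lim_{l\to\infty}\Lambda_l\int_\omega\chi\cos(\lambda_le\cdot x)\,g\cdot U_{\mu_j}\,dx .
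$$
Hence $\nu_1=\nu_2$. For large $k$, both measures are carried by $\cA_k(\nu_1,f)$. Letting $\varepsilon\to0$ in \eqref{st}, we get $\mu_1=\mu_2$. In the stationary case, subtracting the two equations \eqref{rans} shows that $a_1-a_2$ is a gradient. \qedd

In two dimensions, this applies to the time averages of an arbitrary solution.

\begin{corollary}
Let $n=2$, $\nu>0$ and $F=f+a$ with $f\in\cG$ and $a\in\cE$. Let $u$ be the solution of \eqref{ns} with initial value $u_0\in H$. Suppose that $\frac1T\int_0^Tu(t)\,dt$ converges in $\mathcal D'(\omega)$ as $T\to\infty$. Then
$$
\lim_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt
$$
exists for every continuous $\Phi:H\to\R$. For fixed $f$, it is determined by $\Phi$ and by the limiting mean velocity on $\omega$.
\end{corollary}

\pf{Proof} The orbit $\{u(t):t\ge0\}$ is precompact in $H$. Hence the measures $\frac1T\int_0^T\delta_{u(t)}\,dt$ form a weakly precompact family. Each of their limit points as $T\to\infty$ is invariant, and is therefore an ensemble. All these limit points have the same mean flow on $\omega$. By Theorem \ref{t3}(ii), there is only one, and it is determined by that mean flow. \qedd

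\end{document}
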